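\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title{Monomial and birational maps do not generate the toric surface maps}
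\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E05; 14E07; 14J26; 37F80}

\begin{document}

\begin{abstract}
We answer questions of Diller--Lin and Diller--Roeder about rational maps of the
plane which rescale the form $dx\wedge dy/xy$. We determine which of these maps are
compositions of monomial and birational ones, and show that no countable set of
further maps generates the rest.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{toric map} is a dominant rational map $f\colon(\C^*)^2\dashrightarrow(\C^*)^2$
such that
\[
f^*\eta=\delta(f)\,\eta,\qquad \text{where } \eta:=\frac{dx\wedge dy}{xy},
\]
for some constant $\delta(f)$. These maps were studied systematically in \cite{DL}.
They include the first rational maps shown to have transcendental dynamical
degree \cite{BDJ}, and their ergodic theory is developed in \cite{DR1,DR2}.

\subsection{Monomial and birational maps}

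There are two standard sources of toric maps. A \emph{monomial map}
$(x,y)\mapsto(x^ay^b,x^cy^d)$ with $ad-bc\neq0$ is toric. So are many birational
maps, such as $(x,y)\mapsto(y,(1+y)/x)$; generators for the group of birational maps
preserving $\eta$ were found by Blanc \cite{Bl}, following a conjecture of Usnich.
Let $\cS$ be the semigroup generated by the monomial maps and the birational toric
maps.

Write $\lambda_2(f)$ for the topological degree of $f$. Every $f\in\cS$ has
$\lambda_2(f)=|\delta(f)|$. For arbitrary toric maps, Diller and Lin proved the
following.

\begin{theorem}[\cite{DL}]\label{thm:DL}
If $f$ is a toric map, then $\delta(f)$ is an integer which divides $\lambda_2(f)$.
\end{theorem}

We call $m(f):=\lambda_2(f)/|\delta(f)|$ the \emph{tropical degree} of
$f$.\footnote{It is the degree of the piecewise linear covering of
$\mathbb{R}^2\setminus\{0\}$ which tropicalizes $f$; see \cite{DL,DR1}. So $m(f)=1$
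exactly when the tropicalization is injective. We will not need this description.}
Diller and Lin left open whether $m(f)$ is always $1$. Diller and Roeder left open
whether there is any toric map outside $\cS$ \cite{DR1}, and reported in \cite{DR2}
that every example they knew lies in $\cS$.

\subsection{Galois and elliptic maps}

Both questions are settled by one formula. The map
\begin{equation}\label{eq:sigma}
\sigma_2(x,y):=\left(\frac{xy-1}{y-x},\ \frac{x(y+1)^2}{y(x+1)^2}\right)
\end{equation}
has $\sigma_2^*\eta=\eta$ and $\lambda_2(\sigma_2)=2$ (Example~\ref{ex:sigma}). In fact,
every tropical degree occurs.

\begin{theorem}\label{thm:degrees}
Let $d,m$ be positive integers such that $m$ divides $d\cdot(2\cdot3\cdot5\cdot7)^k$ for
some $k\geq0$. Then there is a toric map with $\delta=d$ and $\lambda_2=dm$.
\end{theorem}

One might hope that the tropical degree is the only obstruction to lying in $\cS$.
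There is exactly one more. Call $f$ \emph{Galois} if the field extension
$\C(x,y)/f^*\C(x,y)$ is Galois. Call $f$ a \emph{Galois tower} if this extension is
obtained from finitely many successive Galois extensions.

\begin{theorem}\label{thm:S}
A toric map lies in $\cS$ if and only if it has tropical degree $1$ and is a Galois
tower. Neither condition implies the other.
\end{theorem}

The Galois towers are themselves generated by $\cS$ and three more maps, of degrees
$2$, $3$ and $5$ (Theorem~\ref{thm:galois}). Nothing of this kind is true of all toric
maps. Call toric maps $f$ and $f'$ \emph{equivalent} if $f'=b_1\circ f\circ b_2$ for
birational toric maps $b_1,b_2$. Call $f$ \emph{indecomposable} if it is not birational
and is not a composition of two non-birational toric maps.

\begin{theorem}\label{thm:wild}
For each prime $p\geq5$, there are uncountably many inequivalent indecomposable toric
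maps with $\lambda_2=p^2$, tropical degree $p$, and monodromy group
$\F_p^2\rtimes\SL_2(\F_p)$.

Consequently, the toric maps are not generated by $\cS$ and countably many other maps.
This remains true after adjoining all toric maps of tropical degree $1$, all those with
solvable monodromy, and all those with $\lambda_2$ below any fixed bound.
\end{theorem}

The main tool is a version of L\"uroth's theorem (Corollary~\ref{cor:factor}): every
intermediate field of a toric map comes from a factorization into toric maps. It rests
on the toric models of Gross, Hacking and Keel \cite{GHK}.

Several of the ingredients have been used before. Finite quotients of monomial maps
appear in \cite{FP}, and \cite{DL} uses pencils of cubics to build maps with an
invariant two-form. The fixed point count in Section~\ref{sec:fixed} adapts Nikulin's
argument for symplectic automorphisms of K3 surfaces \cite{Ni}.

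\section{Toric map recollections}

This section translates toric maps into the language of function fields. Everything is
over $\C$, and \emph{models} of a field are smooth projective surfaces.

\subsection{Poles}

Let $\cK$ be the function field of a surface, and let $\omega\neq0$ be a rational
two-form over $\cK$. A \emph{divisor} of $\cK$ is the valuation $v$ attached to an
irreducible curve $C_v$ on some model. Set
\[
a(v):=1+\ord_v(\omega),
\]
and call $v$ a \emph{pole} if $a(v)=0$. We use two standard local computations.

First, let $\cL\subseteq\cK$ be a subfield of finite index over which $\omega$ is
defined. If a divisor $w$ of $\cK$ lies over a divisor $v$ of $\cL$ with ramification
index $e$, then
\begin{equation}\label{eq:ram}
a(w)=e\cdot a(v).
\end{equation}
Second, suppose $v$ is centered at a point of a model with local coordinates $s,t$, and
that $\omega=u\,s^it^j\dlog s\wedge\dlog t$ there, with $u$ a unit. Since
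$\dlog s\wedge\dlog t$ has at most a simple pole along any divisor,
\begin{equation}\label{eq:local}
a(v)\geq i\,v(s)+j\,v(t).
\end{equation}

\begin{definition}
The pair $(\cK,\omega)$ is \emph{toric} if $\cK=\C(x,y)$ and
$\omega=c\dlog x\wedge\dlog y$ for some $x,y\in\cK$ and $c\in\C^*$. Such $x,y$ are
\emph{toric coordinates}.
\end{definition}

Suppose $(\cK,\omega)$ is toric. On a smooth toric model, the divisor of $\omega$ is
minus the toric boundary. By \eqref{eq:local}, $a(v)\geq0$ for every $v$, and the center
of a pole is either a boundary curve or a node of the boundary. Blowing up the center
repeatedly shows that the poles are the boundary curves of toric models. In particular,
there are infinitely many poles, and the residue of $\omega$ along each one is
$\pm c\dlog z$ for a coordinate $z$ on $\PP^1$.

A toric map $f$ determines the subfield $\cL=f^*\C(x,y)$ of $\C(x,y)$. The form $\eta$ is
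defined over $\cL$, and $(\cL,\eta)$ is toric. Conversely, let $\cL\subseteq\cK$ be a finite
extension with $(\cL,\omega)$ and $(\cK,\omega)$ both toric. Choosing toric coordinates on
each field turns the extension into a toric map, which is well defined up to equivalence.

The next proposition is essentially contained in \cite{DL}. We include the proof, which
also recovers Theorem~\ref{thm:DL}.

\begin{proposition}\label{prop:count}
Let $f$ be the toric map given by $\cL\subseteq\cK$. Over each pole of $\cL$ there are
exactly $m(f)$ divisors of $\cK$, and all of them are poles.
\end{proposition}

\begin{proof}
Let $c_\cK$ and $c_\cL$ be the constants $c$ for the two sets of toric coordinates, so
that $\delta(f)=c_\cK/c_\cL$. Let $w$ lie over a pole $v$, with ramification index $e$ and
residue degree $k$. By \eqref{eq:ram}, $w$ is a pole.

The residue of $\omega$ along $C_w$ is $e$ times the pullback of its residue along $C_v$.
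Each residue has just two poles, so $C_w\to C_v$ is the map $z\mapsto z^k$ in suitable
coordinates. Hence $c_\cK=\pm ek\,c_\cL$, that is, $|\delta(f)|=ek$. The numbers $ek$, for
$w$ lying over $v$, add up to $[\cK:\cL]=\lambda_2(f)$.
\end{proof}

We will also write $m(\cK/\cL)$ for $m(f)$. It is multiplicative in towers. If $\cK/\cL$ is
Galois, it is the size of the orbit of any pole of $\cK$ under the Galois group.

\subsection{Looijenga pairs}

A \emph{Looijenga pair} $(Y,D)$ is a smooth projective rational surface $Y$ with an
anticanonical divisor $D$ which is a cycle of rational curves.\footnote{A cycle with one
component is an irreducible rational curve with one node.} There is a two-form $\omega$
with divisor $-D$, unique up to scale. Blowing up a node of $D$ gives another Looijenga
pair for the same form. So does contracting a $(-1)$-curve, since by adjunction such a
curve is a component of $D$ or meets $D$ once.

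By \cite[Proposition~1.3]{GHK}, after finitely many blowups of nodes, a Looijenga pair
admits a birational morphism to a toric surface which takes $D$ isomorphically onto the
toric boundary. This has the following consequence.

\begin{theorem}[\cite{GHK}]\label{thm:GHK}
If $(Y,D)$ is a Looijenga pair and $\omega$ has divisor $-D$, then $(\C(Y),\omega)$ is
toric.
\end{theorem}

As in the toric case, \eqref{eq:local} shows that every pole of $\omega$ is a component of
$D$ or is reached by successively blowing up nodes. Toric coordinates are easy to find when
$Y$ has a suitable ruling.

\begin{lemma}\label{lem:ruling}
Let $(Y,D)$ be a Looijenga pair, and let $Y\to\PP^1$ be a morphism with general fiber
$\PP^1$. Suppose the horizontal part of $D$ consists of two sections $D_+$ and $D_-$. Then
there are toric coordinates $t,z$ such that $t$ is a coordinate on the base, and $z$ has
divisor $D_+-D_-$ on the generic fiber.
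\end{lemma}

\begin{proof}
Choose $z$ with this divisor on the generic fiber. There $\omega$ has no zeros, and simple
poles only at $z=0,\infty$. So $\omega=\beta\wedge\dlog z$ for a rational one-form $\beta$ on
the base. Up to sign, $\beta$ is the residue of $\omega$ along $D_+$. This residue has simple
poles at the two nodes of $D$ on $D_+$ and no other poles. Hence $\beta=c\dlog t$ for some
coordinate $t$.
\end{proof}

\section{Intermediate fields and quotients}

This section shows that being toric passes to subfields, and draws out the first examples.

\subsection{Factoring}

A model of a subfield will usually have curves on which $\omega$ vanishes. The point is that
they can all be contracted.

\begin{proposition}\label{prop:model}
Let $(\cK,\omega)$ be toric, and let $\cL\subseteq\cK$ be a subfield of finite index
containing $\C$, over which $\omega$ is defined. Let $G$ be a finite group of
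$\C$-automorphisms of $\cL$ preserving $\omega$. Then $\cL$ has a model $Y$, on which $G$
acts regularly, such that $\omega$ has divisor $-D$ and $(Y,D)$ is a Looijenga pair. In
particular, $(\cL,\omega)$ is toric.
\end{proposition}

\begin{proof}
By Castelnuovo's theorem, the models of $\cL$ are rational. Choose a $G$-equivariant model $Z$
on which the divisor of $\omega$ has simple normal crossing support. Write this divisor as
$A-D$, with $A$ and $D$ effective and without common components. By \eqref{eq:ram},
$a(v)\geq0$ for every divisor $v$ of $\cL$, so $D$ is reduced.

We claim that $a(v)\geq2$ whenever the center of $v$ on $Z$ is contained in $A$. This is clear
if the center is a curve. If it is a point, choose local coordinates such that $t=0$ is a
component of $A$ and $A+D$ is supported on $st=0$. Then \eqref{eq:local} applies with $i\geq0$
and $j\geq2$, which proves the claim.

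Let $X$ be a smooth toric model of $\cK$, and let $\widetilde X\to X$ be a sequence of blowups
such that $h\colon\widetilde X\to Z$ is a morphism. Every curve on $X$ has $a\leq1$. By the claim
and \eqref{eq:ram}, every curve in $h^{-1}(A)$ has $a\geq2$, and so is contracted by
$\widetilde X\to X$. If $B\neq0$ is a divisor supported on $A$, it follows that
$\deg(h)\,B^2=(h^*B)^2<0$. So the components of $A$ have negative definite intersection matrix.

Suppose $A\neq0$. Then some component $C$ of $A$ has $A\cdot C<0$. Since $C^2<0$ and
\[
K_Z\cdot C=A\cdot C-D\cdot C<0,
\]
the curve $C$ is a $(-1)$-curve, and $D\cdot C=0$. If $C'\neq C$ is a translate of $C$ under $G$,
then $(C+C')^2<0$ forces $C\cdot C'=0$. So the orbit of $C$ can be contracted equivariantly. This
does not affect $D$, and the remaining components of $A$ are still negative definite. Repeating
this, we reach a model $Y$ on which $A=0$.

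Now $D$ is an anticanonical divisor with simple normal crossings. It is connected, because
$H^1(Y,\mathcal{O}(K_Y))=0$. By adjunction, it is a smooth curve of genus one or a cycle of
rational curves. In the first case, \eqref{eq:local} shows that $D$ is the only pole of $\cL$. This
is impossible, since $\cK$ has infinitely many poles and each lies over a pole of $\cL$. So $(Y,D)$
is a Looijenga pair, and Theorem~\ref{thm:GHK} gives the last statement.
\end{proof}

\begin{corollary}\label{cor:factor}
Let $f$ be a toric map, and let $f^*\C(x,y)\subseteq\cM\subseteq\C(x,y)$ be an intermediate field.
Then $f=f_2\circ f_1$ for toric maps $f_1,f_2$ with $f_1^*\C(x,y)=\cM$.
\end{corollary}

\begin{proof}
The form $\eta$ is defined over $\cM$. Choose toric coordinates on $\cM$, using
Proposition~\ref{prop:model}.
\end{proof}

\subsection{Quotients}

Let $G$ be a finite group of birational maps preserving $\eta$. Then $\eta$ is defined over the
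fixed field $\C(x,y)^G$. By Proposition~\ref{prop:model}, the quotient by $G$ is a Galois toric map.
We will need the quotients by the three maps
\[
g_2(x,y)=\Bigl(\frac1x,\frac1y\Bigr),\qquad
g_3(x,y)=\Bigl(y,\frac1{xy}\Bigr),\qquad
g_5(x,y)=\Bigl(y,\frac{1+y}{x}\Bigr).
\]
Each $g_p$ has order $p$, preserves $\eta$, and moves the pole $x=0$. So its quotient map $\sigma_p$
has $\lambda_2=m=p$, and therefore $\delta=\pm1$.

\begin{example}\label{ex:sigma}
We check directly that \eqref{eq:sigma} is the quotient by $g_2$. Put $s=(x-1)/(x+1)$ and
$r=(y-1)/(y+1)$, so that $g_2$ sends $(s,r)$ to $(-s,-r)$. The fixed field is generated by $\xi=s/r$
and $\rho=r^2$, and
\[
\eta=\frac{4\,ds\wedge dr}{(1-s^2)(1-r^2)}
=\frac{2\,d\xi\wedge d\rho}{(1-\xi^2\rho)(1-\rho)}
=\dlog\Bigl(\frac{1+\xi}{1-\xi}\Bigr)\wedge\dlog\Bigl(\frac{1-\xi^2\rho}{1-\rho}\Bigr).
\]
The two functions on the right generate $\C(\xi,\rho)$, and they are the two coordinates of
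\eqref{eq:sigma}.
\end{example}

Monomial maps commute with $g_2$, so they descend to the quotient.

\begin{proposition}\label{prop:dihedral}
For each odd prime $p$, there is a toric map $f_p$ with $\lambda_2=\delta=p$ which is not Galois. No
iterate of $f_p$ is a Galois tower.
\end{proposition}

\begin{proof}
Define $f_p$ by $f_p\circ\sigma_2=\sigma_2\circ h$, where $h(x,y)=(x^p,y)$. Comparing degrees and pulling
back $\eta$ gives $\lambda_2(f_p)=\delta(f_p)=p$. The corresponding extension is
$\C(x,y)^{g_2}/\C(x^p,y)^{g_2}$. The field $\C(x,y)$ is Galois over $\C(x^p,y)^{g_2}$, with dihedral group
of order $2p$. The subgroup generated by $g_2$ is not normal, so $f_p$ is not Galois.

If $\cK/\cL$ is a tower of Galois extensions and $\cL\subseteq\cM\subseteq\cK$, then so is $\cK/\cM$: take
the compositum of each field in the tower with $\cM$. So if an iterate of $f_p$ were a Galois tower, then
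$f_p$ would be one. Since its degree is prime, it would then be Galois.
\end{proof}

In the coordinates of Example~\ref{ex:sigma}, the map $f_3$ is
$(\xi,\rho)\mapsto\bigl(\xi(3+\xi^2\rho)/(1+3\xi^2\rho),\,\rho\bigr)$.

\section{Galois toric maps}

This section classifies the Galois toric maps of prime degree and deduces Theorem~\ref{thm:S}.

\subsection{Fixed points}\label{sec:fixed}

Let $(Y,D)$ be a Looijenga pair with form $\omega$. At a node of $D$, the residues of $\omega$ along the
two branches are one-forms with opposite nonzero residues. The same holds for the residues at the two ends
of each component. These signs orient the cycle $D$, so an automorphism which preserves $\omega$ can only
rotate it.

\begin{lemma}\label{lem:rotate}
Let $g\neq1$ be an automorphism of $Y$ of finite order which preserves $\omega$.
\begin{enumerate}
\item Either $g$ fixes every pole, and preserves both branches at every node of $D$; or $g$ fixes no pole
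and no point of $D$.
\item Each fixed point of $g$ outside $D$ is isolated, and the differential of $g$ there has
determinant $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ fixes a pole, it preserves the center of that pole. Suppose $g$ preserves a component of $D$ or fixes
a point of $D$. As it preserves the orientation, it then preserves every component and every branch at every
node. This persists after blowing up a node, so $g$ fixes every pole. This proves (1).

Outside $D$, the form $\omega$ is regular and nonvanishing, so the determinant at a fixed point is $1$. An
automorphism of finite order is linearizable at a fixed point, so the differential is not the identity. Hence
it does not have $1$ as an eigenvalue.
\end{proof}

\begin{lemma}\label{lem:lefschetz}
Let $g$ be an automorphism of order $n\geq2$ of a smooth projective rational surface $Y$. Suppose that the
differential of $g$ has determinant $1$ at every fixed point. Then $n\leq6$.

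If moreover $n$ is prime and $\Pic(Y)^g$ has rank one, then $(n,K_Y^2)$ is $(3,9)$ or $(5,5)$.
\end{lemma}

\begin{proof}
The fixed points are isolated. Let $N$ be their number, and let $\zeta_i^{\pm1}$ be the eigenvalues at the
$i$th one; these are primitive $n$th roots of unity. The holomorphic Lefschetz formula reads
\[
\sum_{i=1}^N\frac{1}{2-\zeta_i-\zeta_i^{-1}}=1.
\]
In particular $N\geq1$. After replacing $g$ by another generator of $\langle g\rangle$, we may assume
$\zeta_1=e^{2\pi i/n}$. Every term is positive, so $2-2\cos(2\pi/n)\geq1$. Hence $n\leq6$.

For $n=2,3,5$, the terms are $\frac14$, $\frac13$ and $\frac{5\pm\sqrt5}{10}$ respectively. So $N$ is $4$, $3$
and $2$ respectively. The lattice $\Pic(Y)$ has rank $10-K_Y^2$. If $n$ is prime and the invariant part has rank
one, then the trace of $g$ on $\Pic(Y)$ is $1-(9-K_Y^2)/(n-1)$. The topological Lefschetz formula gives
\[
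N=3-\frac{9-K_Y^2}{n-1}.
\]
Since $K_Y^2\leq9$, this excludes $n=2$, and it determines $K_Y^2$ in the other two cases.
\end{proof}

\subsection{Automorphisms of prime order}

We use the equivariant minimal model program, in the following form \cite[Theorem~3.8]{DI}. A smooth projective
rational surface with an action of a finite group $G$ admits an equivariant birational morphism to a surface $Y$
of one of two kinds.
\begin{itemize}
\item[(a)] $Y$ is a del Pezzo surface, and $\Pic(Y)^G$ has rank one.
\item[(b)] $Y$ has an equivariant conic bundle structure over $\PP^1$, and the two components of each singular
fiber are exchanged by an element of $G$.
\end{itemize}
In case (b), the number of singular fibers is $8-K_Y^2$.

\begin{proposition}\label{prop:prime}
Let $(\cK,\omega)$ be toric, and let $G=\langle g\rangle$ be a group of $\C$-automorphisms of $\cK$ of prime
order $p$ which preserves $\omega$.
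\begin{enumerate}
\item If $g$ fixes a pole, then there are toric coordinates in which $g(x,y)=(\zeta x,y)$, for a $p$th root of
unity $\zeta$.
\item Otherwise $p\in\{2,3,5\}$, and there are toric coordinates in which $G=\langle g_p\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:model} with $\cL=\cK$, and then the minimal model program. This gives a
$G$-equivariant Looijenga pair $(Y,D)$ for $\omega$ with $Y$ of type (a) or (b).

\smallskip
\emph{Proof of (1).} By Lemma~\ref{lem:rotate}, $g$ preserves every component of $D$ and every branch at a node.
We first show that $K_Y^2\geq5$.

Suppose $Y$ is of type (a) and $D$ is reducible. Each component of $D$ is a positive multiple of the ample
generator of $\Pic(Y)^G$. So $K_Y$ is divisible in $\Pic(Y)$ by an integer greater than $1$. Then $Y$ has no
$(-1)$-curves, and $K_Y^2\geq8$.

Suppose $Y$ is of type (a) and $D$ is irreducible. Then $g$ acts on the normalization of $D$ by
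$z\mapsto\zeta z$, where $z=0,\infty$ lie over the node. Its eigenvalues at the node are $\zeta^{\pm1}$, so
$\zeta\neq1$ and the node is the only fixed point on $D$. Lemmas~\ref{lem:rotate} and~\ref{lem:lefschetz} give
$K_Y^2\geq5$.

Suppose $Y$ is of type (b). It is enough to show that there are at most two singular fibers. If there is one at
all, then $p=2$. If $g$ acts nontrivially on the base, the singular fibers lie over its two fixed points. Otherwise,
the fixed locus of $g$ contains a smooth curve $C$ of degree $2$ over the base. By Lemma~\ref{lem:rotate},
$C\subseteq D$, so the components of $C$ are rational. Hence $C\to\PP^1$ has at most two branch points. Every
singular fiber lies over one of them, because its node is its only fixed point.

Next, we modify $(Y,D)$ so that $D$ has at least three components, one of which has self-intersection $0$. We only
blow up nodes and contract components of $D$, and these operations are equivariant. If $D$ has $n\geq2$ components
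$D_i$, then
\[
K_Y^2=2n+\sum_i D_i^2.
\]
If $n\geq3$ and every $D_i^2$ is negative, then some $D_i^2$ equals $-1$. Contract it; this increases $K_Y^2$. So we
may assume that either $n\geq3$ and some $D_i^2\geq0$, or $n\leq2$ and $K_Y^2\geq5$.

If $n=2$, some component has self-intersection at least $1$. If $n=1$, blowing up the node gives two components, one
with self-intersection $K_Y^2-4\geq1$. In both cases, one more blowup of a node gives three components, one with
nonnegative self-intersection. Finally, blow up nodes on this component until its self-intersection is $0$.

The resulting component is a fiber of an equivariant ruling $Y\to\PP^1$. The horizontal part of $D$ consists of its two
neighbors $D_\pm$, which are sections. Take $t,z$ as in Lemma~\ref{lem:ruling}. Since $g$ preserves $D_+$ and $D_-$, we
have $g^*z=\varphi z$ with $\varphi\in\C(t)^*$. Since $g$ preserves $\omega$, we have $g^*\dlog t=\dlog t$, so
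$g^*t=\alpha t$ with $\alpha^p=1$.

If $\alpha=1$, then $\varphi^p=1$. So $\varphi$ is constant, and we take $(x,y)=(z,t)$. If $\alpha\neq1$, then $\varphi$ has
norm $1$ in the extension $\C(t)/\C(t^p)$. By Hilbert's Theorem~90, $\varphi=\psi/g^*\psi$ for some $\psi\in\C(t)^*$. Then
$\psi z$ is invariant, and we take $(x,y)=(t,\psi z)$.

\smallskip
\emph{Proof of (2).} Now $G$ permutes the components of $D$ freely and fixes no point of $D$. So
Lemma~\ref{lem:lefschetz} applies.

Suppose $Y$ is of type (b). The divisor $D$ has degree $2$ on a fiber, and its horizontal components are permuted freely.
So $p=2$, and the horizontal part of $D$ consists of two sections exchanged by $g$. Take $t,z$ as in
Lemma~\ref{lem:ruling}. Then $g^*z=\varphi/z$ with $\varphi\in\C(t)^*$, and so $g^*\dlog t=-\dlog t$. After rescaling $t$,
we have $g^*t=1/t$. Since $g^2=1$, the function $\varphi$ is invariant, and so lies in $\C(t+t^{-1})$. The identity
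\[
(t-\alpha)(t^{-1}-\alpha)=-\alpha\,(t+t^{-1}-\alpha-\alpha^{-1})\qquad(\alpha\in\C^*)
\]
shows that $\varphi=\psi\cdot g^*\psi$ for some $\psi\in\C(t)^*$. In the toric coordinates $(t,z/\psi)$, we have $g=g_2$.

Suppose $Y$ is of type (a), so that $(p,K_Y^2)$ is $(3,9)$ or $(5,5)$. In the first case, $Y=\PP^2$ and $D$ is a triangle
whose sides are permuted cyclically. On the torus $Y\setminus D$, a generator of $G$ is $g_3$ composed with a translation.
The matrix of $g_3$ does not have $1$ as an eigenvalue, so this translation is removed by rescaling the coordinates.

In the second case, $Y$ is the quintic del Pezzo surface. The curve $D$ has anticanonical degree $5$ and at least five
components, so it is a pentagon of lines. The group $\operatorname{Aut}(Y)\cong S_5$ permutes the twelve such pentagons
transitively. The stabilizer of a pentagon has order $10$, and so has a unique subgroup of order $5$. Thus $(Y,D,G)$ is
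unique up to isomorphism, and it determines $\omega$ up to scale. Since $\langle g_5\rangle$ itself falls under this case,
$G=\langle g_5\rangle$ in suitable toric coordinates.
\end{proof}

\subsection{Galois towers}

We can now describe every Galois tower.

\begin{theorem}\label{thm:galois}
A Galois toric map has solvable Galois group and tropical degree at most $6$. The toric maps which are Galois towers form
the semigroup generated by $\cS$, $\sigma_2$, $\sigma_3$ and $\sigma_5$.
\end{theorem}

\begin{proof}
Let $\cK/\cL$ be a Galois toric map with group $G$. Choose a $G$-equivariant Looijenga pair $(Y,D)$ for $\cK$. Let
$H\subseteq G$ be the subgroup fixing every pole. By Lemma~\ref{lem:rotate}, $H$ fixes a node and both of its branches. It
acts faithfully and diagonally on the tangent space there, so it is abelian. The group $G/H$ acts freely on the components
of $D$ by rotations, so it is cyclic of order $m:=m(\cK/\cL)$. Hence $G$ is solvable.

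Since $m(\cK/\cK^H)=1$, we have $m(\cK^H/\cL)=m$. So $G/H$ acts freely on the poles of $\cK^H$. If $m\geq2$, apply
Lemmas~\ref{lem:rotate} and~\ref{lem:lefschetz} to a generator of $G/H$, acting on an equivariant Looijenga pair for
$\cK^H$. This gives $m\leq6$.

Now let $f$ be a Galois tower. By Corollary~\ref{cor:factor} and solvability, $f$ is birational or is a composition of Galois
toric maps of prime degree. By Proposition~\ref{prop:prime}, each factor is equivalent to a monomial map $(x^p,y)$ or to one
of $\sigma_2,\sigma_3,\sigma_5$. Conversely, all of the listed generators are Galois towers, and Galois towers are closed
under composition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Monomial maps and birational toric maps are Galois and have tropical degree $1$. So every element of $\cS$ satisfies both
conditions. Conversely, write a Galois tower $f$ as a composition of elements of $\cS$ and the maps $\sigma_p$. Since
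$m(\sigma_p)=p$ and $m$ is multiplicative, no $\sigma_p$ occurs if $m(f)=1$.

The map $\sigma_2$ is Galois and has tropical degree $2$. The maps $f_p$ of Proposition~\ref{prop:dihedral} have tropical
degree $1$ and are not Galois towers.
\end{proof}

\begin{remark}
The bound in Theorem~\ref{thm:galois} is sharp. The quotients by $g_5$ and by the cyclic subgroups of $\SL_2(\Z)$ of orders
$1,2,3,4,6$ realize every tropical degree up to $6$.
\end{remark}

\section{Elliptic toric maps}

This section uses rational elliptic surfaces to prove Theorems~\ref{thm:degrees} and~\ref{thm:wild}.

\subsection{Multiplication maps}

Let $E$ be an elliptic curve over $\C(t)$, with equation
\[
V^2=U^3+\alpha(t)\,U+\beta(t),
\]
where $\alpha$ and $\beta$ are polynomials of degrees at most $4$ and $6$. Assume that $E$ has multiplicative reduction at some
$t_0\in\C$. The minimal elliptic surface $Y$ of $E$ is then rational, and the divisor of $dt\wedge dU/V$ is minus the fiber over
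$t=\infty$ (see \cite{Mi}). Hence the divisor of
\[
\omega:=\frac{dt}{t-t_0}\wedge\frac{dU}{V}
\]
is minus the fiber over $t_0$, which is a cycle of rational curves. By Theorem~\ref{thm:GHK}, $(\C(Y),\omega)$ is toric.

\begin{proposition}\label{prop:mult}
In any toric coordinates on $\C(Y)$, multiplication by $n\geq1$ on $E$ is a toric map $[n]$ with $\delta=n$, $\lambda_2=n^2$ and
tropical degree $n$.
\end{proposition}

\begin{proof}
The map $[n]$ has degree $n^2$. It fixes $t$, and on each fiber it multiplies the invariant differential $dU/V$ by $n$. So
$[n]^*\omega=n\omega$.
\end{proof}

\begin{example}\label{ex:seven}
Let
\[
P=t^2+13t+49,\qquad Q=t^2+5t+1,\qquad R=t^4+14t^3+63t^2+70t-7.
\]
These satisfy $PQ^3-R^2=1728\,t$. The curve $V^2=U^3-3PQ\,U+2PR$ has discriminant a constant multiple of $tP^2$, and so has
multiplicative reduction at $t=0$. Its $j$-invariant is $PQ^3/t$, which is the classical parametrization of the modular curve
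$X_0(7)$ (see \cite{Ma}). So it has a subgroup of order $7$ defined over $\C(t)$, and $[7]$ factors into two isogenies of degree $7$.

By Corollary~\ref{cor:factor}, both factors are toric maps. Their values of $\delta$ are integers with product $7$. So one factor has
$\delta=\pm1$ and $\lambda_2=7$. We call it $\sigma_7$. By Theorem~\ref{thm:galois}, it is not Galois.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Write $m=m'm''$, where $m'$ is a product of primes at most $7$ and $m''$ divides $d$. The maps $\sigma_2,\sigma_3,\sigma_5,\sigma_7$ can
be composed to give a toric map with $\delta=\pm1$ and $\lambda_2=m'$. Compose this with $[m'']$ from Proposition~\ref{prop:mult}, and with
a monomial map of determinant $\pm d/m''$. For the right choice of sign, the result has $\delta=d$ and $\lambda_2=dm$.
\end{proof}

\subsection{Indecomposable maps}

For $c\in\C\setminus\{0,1\}$, let $E_c$ be the curve
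\[
V^2=U^3+tU+t+c.
\]
Up to a constant, its discriminant is $\Delta_c=4t^3+27(t+c)^2$, which has three distinct nonzero roots. So $E_c$ has fibers of type $I_1$
over these roots, a fiber of type $III^*$ over $\infty$, and good reduction elsewhere. Its $j$-invariant $6912\,t^3/\Delta_c$ has degree $3$.

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Fix a prime $p\geq5$. Let $\cK$ be the function field of $E_c$, and let $\cL=[p]^*\cK$. By Proposition~\ref{prop:mult}, $\cK/\cL$ is a toric map
with $\lambda_2=p^2$ and tropical degree $p$.

Let $C\to\PP^1$ be the Galois cover obtained by adjoining the coordinates of $E_c[p]$ to $\C(t)$. Its group $H$ is a subgroup of $\SL_2(\F_p)$. The
modular curve $X(p)$ is Galois over the $j$-line with group $\PSL_2(\F_p)$, and $[\C(t):\C(j)]=3$. So the image of $H$ has index at most $3$ in the
simple group $\PSL_2(\F_p)$, and is therefore the whole group. The only involution of $\SL_2(\F_p)$ is $-1$, so $-1\in H$ and $H=\SL_2(\F_p)$.

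The Galois closure of $\cK/\cL$ is the function field of $E_c$ over $\C(C)$. Its group is $E_c[p]\rtimes H$, and $\cK$ is the fixed field of $H$.
Since $H$ acts irreducibly on $E_c[p]$, it is a maximal subgroup. So $\cK/\cL$ has no proper intermediate field, and $[p]$ is indecomposable.

It remains to distinguish these maps as $c$ varies. The cover $C\to\PP^1$ is branched exactly over the four points of bad reduction, with index $p$ over
each root of $\Delta_c$. By the Riemann--Hurwitz formula, $C$ has genus at least $2$.

We claim that this cover can be recovered from the extension $\cK/\cL$. The group $E_c[p]$ is the largest normal $p$-subgroup of the monodromy group. Its
fixed field $\cM$ is the function field of an elliptic surface over $C$. A rational map from this surface to a curve of genus at least $2$ is constant on
the elliptic fibers. So $\C(C)$ is the largest subfield of $\cM$ which is the function field of a curve of genus at least $2$. Finally,
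$\C(t)=\C(C)\cap\cL$, which proves the claim.

Therefore, the equivalence class of $[p]$ determines the set $\{\Delta_c=0\}\cup\{\infty\}$ up to an automorphism of $\PP^1$. As $c\to0$, two roots of
$\Delta_c$ tend to $0$ and the third tends to $-27/4$. So the cross-ratio of the four points is a nonconstant algebraic function of $c$. It takes uncountably
many values, which proves the first statement.

If an indecomposable map is written as a composition of toric maps, then exactly one factor is not birational, and the map is equivalent to that factor. So any
generating set meets every equivalence class of indecomposable maps. The classes just constructed have tropical degree $p$, non-solvable monodromy, and
$\lambda_2=p^2$. Taking $p$ large gives the second statement.
\end{proof}

\begin{remark}
We have not classified all indecomposable toric maps. In particular, we do not know whether the condition in Theorem~\ref{thm:degrees} is necessary; the first
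undecided case is $\delta=1$ and $\lambda_2=11$. Nor do we know whether a toric map of tropical degree $1$ must have solvable monodromy.
\end{remark}

\end{document}
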